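\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\upto}{\upharpoonright}
\newcommand{\om}{\omega}
\newcommand{\subT}{\leq_{\rm subT}}
\newcommand{\lsubT}{<_{\rm subT}}
\newcommand{\eqsubT}{\equiv_{\rm subT}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\graph}{{\rm graph}}

\title{Short proofs for the subTuring lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kihara and Ng proved that the subTuring degrees form a dense non-modular lattice with a nonzero join-irreducible element.
In this article, we give a short self-contained proof of their theorem.
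Density and non-modularity both come from one explicit operation, which locks a partial function with the initial segments of a real.
In particular, any two Turing incomparable reals lie in a pentagon.
The join-irreducible degree comes from a construction with one kind of stage and two cases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

SubTuring reducibility extends Turing reducibility to partial functions.
A reduction asks its questions one at a time and must keep them inside the domain of the oracle, but it need only work on the domain of the function being computed.
This variant of a notion of Sasso \cite{Sas75} was formulated by Madore \cite{Mad12} and Kihara \cite{Kih22}.
Part of its interest is that, by work of Faber and van Oosten \cite{FavO14}, its degrees classify the realizability subtoposes of the effective topos, with the order reversed.

The systematic study of these degrees began with Kihara and Ng \cite{KN}, whose main result is the following.

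\begin{theorem}[Kihara--Ng]\label{thm:main}
The subTuring degrees form a lattice.
This lattice is dense, is not modular (hence not distributive), and has a nonzero join-irreducible element.
\end{theorem}

Their proof of density constructs a suitable immune set by finite extensions.
The last two assertions take much more work.
For non-distributivity, they build three partial functions by a strategy with eleven cases, repeated over possibly infinitely many rounds, and they then sketch a modification which gives non-modularity.
For join-irreducibility, each strategy has infinitely many substrategies, each with twelve cases and its own rounds.
(These descriptions, and the numbers of results in \cite{KN}, refer to the arXiv version.)

Another result of \cite{KN}, that no two total degrees form a minimal pair, has since received a short proof, which Abou Samra and Madore \cite{ASM} present and credit to a MathOverflow answer.
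We know of no earlier simplification of Theorem \ref{thm:main}.

\subsection{Summary of results}

In Section \ref{sec:prelim}, we recall the definitions.
In Section \ref{sec:basic}, we describe the lattice operations (Proposition \ref{prop:lattice}) and introduce the function $f_c$ given by
\[f_c(c\upto n)=f(n),\]
which we call $f$ locked by the real $c$.
We prove one lemma about it (Lemma \ref{lem:lock}).
In Section \ref{sec:degree}, we deduce density by taking $c$ generic (Theorem \ref{thm:dense}), and non-modularity by taking $f$ and $c$ to be Turing incomparable reals (Theorem \ref{thm:nonmodular}).
Neither deduction involves a stage construction, and the second uses nothing about the meet except that it is a lower bound.
We also recover the antichains of size continuum found in \cite{KN} (Corollary \ref{cor:antichain}).
Finally, we construct a join-irreducible degree (Theorem \ref{thm:irreducible}).
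Here the rounds and substrategies disappear because we compose the two given reductions and test the composite only on one-point extensions of a finite function.

Apart from elementary computability theory, our proof of Theorem \ref{thm:main} quotes only the Baire category theorem and the existence of two Turing incomparable reals \cite{KP54}.
No result of \cite{KN} is assumed.
We do use several ideas from that article, and we indicate them where they occur.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

A partial function is always a partial function from $\om$ to $\om$, and $f\subseteq g$ means that $g$ extends $f$.
A {\em real} is an element $c$ of $2^\om$, and $c\upto n$ is its initial segment of length $n$.
Strings and tuples are identified with natural numbers by computable bijections.
In particular, $\graph(f)$ is a subset of $\om$ and can serve as an ordinary Turing oracle.

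\subsection{Definition}

A {\em functional} $\Phi$ is a deterministic oracle program which makes one query at a time and waits for the answer.
Suppose that we run it on input $n$ with a partial function $p$ as its oracle.
A query $q\in\dom(p)$ receives the answer $p(q)$.
After a query $q\notin\dom(p)$, the run is {\em stuck at $q$}: it takes no further step and does not halt.
We write $\Phi[p](n)$ for the output if the run halts, and leave $\Phi[p](n)$ undefined otherwise.
Fix an effective list $(\Phi_e)_{e\in\om}$ of all functionals.

\begin{definition}
We write $f\subT g$ if $f\subseteq\Phi[g]$ for some functional $\Phi$.
\end{definition}

\subsection{Basics}

\begin{obs}\label{obs:run}
If $p\subseteq p'$, then the runs of $\Phi[p](n)$ and $\Phi[p'](n)$ are identical, unless the first is stuck at an element of $\dom(p')$.
In particular, they are identical if the first halts, and so $\Phi[p]\subseteq\Phi[p']$.
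\end{obs}

\begin{proof}
The runs agree as long as their queries lie in $\dom(p)$.
If the first query outside $\dom(p)$ is also outside $\dom(p')$, both are stuck there.
\end{proof}

Answering each query of $\Phi$ by a call to $\Psi$ gives a functional $\Phi\circ\Psi$ with $(\Phi\circ\Psi)[p]=\Phi[\Psi[p]]$ for all $p$.
Together with Observation \ref{obs:run}, this shows that $\subT$ is a preorder.
Its equivalence classes are the {\em subTuring degrees}.
On total functions, $\subT$ is Turing reducibility $\leq_T$.
The zero degree consists of the restrictions of partial computable functions, and it includes all finite functions.

\section{Basic operations on subTuring degrees}\label{sec:basic}

\subsection{Lattice structure}

The following argument is that of \cite[Proposition 3.1]{KN}, included for completeness.

\begin{prop}\label{prop:lattice}
Any two subTuring degrees have a join and a meet.
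\end{prop}

\begin{proof}
Put $(f\oplus g)(2n)=f(n)$ and $(f\oplus g)(2n+1)=g(n)$.
This is an upper bound of $f$ and $g$, and reductions of $f$ and $g$ to $h$ combine into a reduction of $f\oplus g$ to $h$.

Let $(f\cap g)(d,e,n)=v$ if and only if $\Phi_d[f](n)$ and $\Phi_e[g](n)$ both halt with output $v$.
Running the first computation reduces $f\cap g$ to $f$, and running the second reduces it to $g$.
If $h\subseteq\Phi_d[f]$ and $h\subseteq\Phi_e[g]$, then $h(n)=(f\cap g)(d,e,n)$ for all $n\in\dom(h)$, so $h\subT f\cap g$.
\end{proof}

\subsection{Locking}

We now define an oracle which reveals $f(n)$ only on being shown the first $n$ bits of a key.

\begin{definition}
For a partial function $f$ and a real $c$, let $f_c$ be the partial function with domain $\{c\upto n:n\in\dom(f)\}$ given by $f_c(c\upto n)=f(n)$.
\end{definition}

We always have
\begin{equation}\label{eq:key}
f_c\subT f\subT f_c\oplus c.
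\end{equation}
For the first reduction, given a string $\tau$, ask for $f(|\tau|)$.
For the second, given $n$, read $c\upto n$ from $c$ and submit it to $f_c$.

Without the key, the locked function is of no use in the following sense.

\begin{lemma}\label{lem:lock}
Let $f,g,k$ be partial functions with $g\subT f$.
Suppose that $\graph(f)$ and $\dom(k)$ are c.e.~in a real $Z$, and that $c\not\leq_TZ$.
Then
\[k\subT f_c\oplus g\implies k\subT g.\]
\end{lemma}

\begin{proof}
Let $k\subseteq\Phi[f_c\oplus g]$, and let $Q$ be the set of all queries put to $f_c$ in the runs of $\Phi[f_c\oplus g](n)$ for $n\in\dom(k)$.
These runs halt, so $Q\subseteq\dom(f_c)$, and hence $Q$ consists of initial segments of $c$.

Since $f_c,g\subT f$, there is $\Psi$ with $f_c\oplus g\subseteq\Psi[f]$.
By Observation \ref{obs:run}, the runs above are unchanged if their oracle is replaced by $\Psi[f]$, which is a partial $Z$-computable function.
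Thus $Q$ is c.e.~in $Z$.
If $Q$ were infinite, $Z$ could compute $c(m)$ by waiting for a string longer than $m$ to appear in $Q$.
So $Q$ is finite.
Storing the values of $f_c$ on $Q$ in the program turns $\Phi$ into a reduction of $k$ to $g$.
\end{proof}

\begin{remark}
Showing that a set of queries is relatively c.e., and therefore finite, is the method of the anti-cupping lemma \cite[Lemma 4.2]{KN}, which concerns the restriction of $f$ to an immune set.
That a real can be recovered from any infinite set of its initial segments is a classical device; see Dekker and Myhill \cite{DM58}.
Using one oracle to supply addresses for another also occurs in the proof of \cite[Theorem 4.9]{KN}.
The advantage of locking over restriction is that no value of $f$ is discarded, so that the key restores all of $f$.
\end{remark}

\section{Degree-theoretic properties}\label{sec:degree}

\subsection{Density}

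A generic key gives an intermediate degree.

\begin{theorem}\label{thm:dense}
If $g\lsubT f$, then $g\lsubT f_c\oplus g\lsubT f$ for comeager many reals $c$.
In particular, the subTuring lattice is dense.
\end{theorem}

\begin{proof}
By (\ref{eq:key}), $g\subT f_c\oplus g\subT f$ for every $c$.
By Lemma \ref{lem:lock} with $k=f$ and $Z=\graph(f)$, the second inequality is strict unless $c$ is one of the countably many reals computable in $Z$.

The first inequality is strict unless $c$ belongs to one of the sets
\[N_e=\{c\in 2^\om:\Phi_e[g](c\upto n)=f(n)\mbox{ for all }n\in\dom(f)\}.\]
Each $N_e$ is closed, because the condition for $n$ depends only on $c\upto n$.
It contains no computable $c$, because such a $c$ would give $f\subT f_c\oplus c\subT g$.
The computable reals are dense in $2^\om$, so $N_e$ is nowhere dense.
Thus the exceptional reals form a meager set, and the Baire category theorem provides a real outside it.
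\end{proof}

Although it is not needed for Theorem \ref{thm:main}, the refinement \cite[Theorem 4.4]{KN} follows as well.
We use two standard facts \cite[Theorems 8.41 and 19.1]{Kec95}.
First, a Borel set $B\subseteq 2^\om\times 2^\om$ is meager if $\{c:(c,d)\in B\}$ is meager for every $d$ (Kuratowski--Ulam).
Second, for every comeager $R\subseteq 2^\om\times 2^\om$ there is a nonempty perfect set $P$ such that $(c,d)\in R$ for all distinct $c,d\in P$ (Mycielski).

\begin{cor}\label{cor:antichain}
If $g\lsubT f$, then continuum many pairwise incomparable degrees lie strictly between $g$ and $f$.
\end{cor}

\begin{proof}
Let $G$ be the comeager set given by Theorem \ref{thm:dense}, and let $Z=\graph(f)$.
The Borel set $\{(c,d):c\leq_TZ\oplus d\}$ has a countable section for each $d$, so it is meager.
Hence there is a nonempty perfect set $P$ such that $(c,d)\in G\times G$ and $c\not\leq_TZ\oplus d$ for all distinct $c,d\in P$.
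For such $c,d$, the set $\dom(f_d)$ is c.e.~in $Z\oplus d$.
By Lemma \ref{lem:lock}, $f_d\subT f_c\oplus g$ would imply $f_d\subT g$, contrary to $d\in G$.
So the functions $f_c\oplus g$ for $c\in P$ are as required.
\end{proof}

\subsection{Modularity}

The {\em modular law}, which holds in every distributive lattice, states that $a\leq b$ implies $a\lor(b\land c)=b\land(a\lor c)$.
By the Kleene--Post theorem \cite{KP54}, there are two reals neither of which is Turing reducible to the other.
Every such pair yields a failure of this law.

\begin{theorem}\label{thm:nonmodular}
Let $f$ and $c$ be Turing incomparable reals.
Then $f_c\subT f$, but
\[f_c\oplus(f\cap c)\not\eqsubT f\cap(f_c\oplus c).\]
Hence the subTuring lattice is neither modular nor distributive.
\end{theorem}

\begin{proof}
By (\ref{eq:key}), $f_c\subT f$ and the right-hand side is equivalent to $f$.
Suppose that $f\subT f_c\oplus(f\cap c)$.
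Since $c\not\leq_Tf$, Lemma \ref{lem:lock} applies with $k=Z=f$ and $g=f\cap c$.
It gives $f\subT f\cap c\subT c$, contradicting $f\not\leq_Tc$.
\end{proof}

Explicitly, the two chains
\[f\cap c\lsubT f_c\oplus(f\cap c)\lsubT f\lsubT f\oplus c,\qquad f\cap c\lsubT c\lsubT f\oplus c\]
form a pentagon sublattice.

\subsection{Irreducibility}

The degree of $f$ is {\em join-irreducible} if $f\eqsubT g\oplus h$ implies $f\subT g$ or $f\subT h$.
As in \cite[Theorem 4.12]{KN}, we recover $f(n)$ from the first query to $g\oplus h$ whose answer depends on $f(n)$, and we thin out the domain so that this query always goes to the same side.
Unlike that proof, ours does not follow the nested computations query by query.
All the ways in which they can fail are covered by one application of Observation \ref{obs:run} to the composite functional.

\begin{theorem}\label{thm:irreducible}
Some nonzero subTuring degree is join-irreducible.
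\end{theorem}

\begin{proof}
We define finite functions $\emptyset=\sigma_0\subseteq\sigma_1\subseteq\cdots$ and infinite sets $\om=I_0\supseteq I_1\supseteq\cdots$, with $I_s$ disjoint from $\dom(\sigma_s)$.
Any point added to the domain at stage $s$ is taken from $I_s$.
Thus $f=\bigcup_s\sigma_s$ will satisfy
\begin{equation}\label{eq:domain}
\dom(f)\subseteq\dom(\sigma_s)\cup I_s\quad\mbox{for all }s.
\end{equation}

\medskip
\noindent
{\em Construction:}
At stage $s$, consider the $s$th pair $(\Phi,\Psi)$ of functionals.
For $n\notin\dom(\sigma_s)$ and $i<2$, put
\[p_{n,i}=\Psi[\sigma_s\cup\{(n,i)\}].\]
These functions are partial computable, uniformly in $n$ and $i$.

\medskip
\noindent
{\em Case 1: For some $n\in I_s$ and $i<2$, $\Phi[p_{n,i}](n)$ is undefined or different from $i$.}
Put $\sigma_{s+1}=\sigma_s\cup\{(n,i)\}$.
Obtain $I_{s+1}$ from $I_s$ by removing $n$ and the number, if there is one, at which the run of $(\Phi\circ\Psi)[\sigma_{s+1}](n)$ is stuck.
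By (\ref{eq:domain}) for $s+1$, the latter number stays outside $\dom(f)$.
By Observation \ref{obs:run}, the run of $(\Phi\circ\Psi)[f](n)$ is then the same run, so it does not output $i=f(n)$.
Thus $f\not\subseteq\Phi[\Psi[f]]$.

\medskip
\noindent
{\em Case 2: Otherwise.}
For each $n\in I_s$, the runs of $\Phi$ on input $n$ with oracles $p_{n,0}$ and $p_{n,1}$ halt with different outputs.
So they agree up to some query $q(n)$, at which they receive two different answers.
We can compute $q(n)$ and both answers from $n\in I_s$ by simulating the two runs.
Put $\sigma_{s+1}=\sigma_s$, and let $I_{s+1}$ be an infinite subset of $I_s$ on which the parity of $q(n)$ is constant.

\medskip
\noindent
{\em Verification:}
Every partial computable function is computed by a functional $\Phi$ which makes no queries.
For such a $\Phi$ and any $\Psi$, Case 2 is impossible, and Case 1 ensures that this function does not extend $f$.
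Hence $f$ has nonzero degree.

Now let $f\eqsubT g\oplus h$, say $f\subseteq\Phi[g\oplus h]$ and $g\oplus h\subseteq\Psi[f]$.
Then $f\subseteq\Phi[\Psi[f]]$, so Case 2 holds at the stage $s$ devoted to $(\Phi,\Psi)$.
Let $n\in\dom(f)\setminus\dom(\sigma_s)$ and $i=f(n)$.
By (\ref{eq:domain}), $n\in I_{s+1}$.
Both $p_{n,i}$ and $g\oplus h$ are restrictions of $\Psi[f]$, and $\Phi$ halts on input $n$ with either as its oracle.
By Observation \ref{obs:run}, these two runs are identical.
In particular, $q(n)\in\dom(g\oplus h)$ and
\[(g\oplus h)(q(n))=p_{n,i}(q(n))\neq p_{n,1-i}(q(n)).\]

This gives an algorithm for $f$.
If $n\in\dom(\sigma_s)$, output $\sigma_s(n)$.
Otherwise, compute $q(n)$, ask for $(g\oplus h)(q(n))$, and output the $j<2$ for which the answer equals $p_{n,j}(q(n))$.
On inputs from $\dom(f)$, all the queries of this algorithm have the same parity, so they all go to $g$ or all go to $h$.
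Therefore $f\subT g$ or $f\subT h$.
\end{proof}

The final algorithm never tests membership in $I_{s+1}$, so no effectiveness is required of the sets $I_s$.
Proposition \ref{prop:lattice} and Theorems \ref{thm:dense}, \ref{thm:nonmodular} and \ref{thm:irreducible} together prove Theorem \ref{thm:main}.

\end{document}
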